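# Pin-minus state sums by adding one edge at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turzillo showed that every half twist algebra defines a two-dimensional pin⁻ TQFT by a state sum on ribbon diagrams, and that real Clifford algebras give all unitary invertible theories, including the Arf–Brown–Kervaire theory. We give a short, elementary proof. We write the state sum directly in terms of pin frames on the sides of polygons. Invariance then reduces to adding a single edge, which is a one-line identity in each of two cases. The proof uses neither Pachner's theorem, nor a Reidemeister theorem, nor the classification of immersions.

## 1. The theorem and its history

Throughout, "pin" means pin⁻. We write $\lambda_j$ for a map $\lambda$ acting on tensor factors $j$ and $j+1$.

A **half twist algebra** [T] is a finite-dimensional complex vector space $A$ with the following structure.

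* **(H1)** An associative product $m$ with unit $1_A$, a linear form $\varepsilon$ such that $\eta(x,y)=\varepsilon(xy)$ is nondegenerate, and a scalar $R$ with $R\,m(c)=1_A$. Here $c\in A\otimes A$ is the inverse of $\eta$. Put $C(x,y,z)=\varepsilon(xyz)$.
* **(H2)** A map $\lambda:A^{\otimes2}\to A^{\otimes 2}$ with
$$\lambda^2=1,\quad \lambda_1\lambda_2\lambda_1=\lambda_2\lambda_1\lambda_2,\quad(\eta\otimes1)\lambda_2\lambda_1=1\otimes\eta,\quad (C\otimes1)\lambda_3\lambda_2\lambda_1=1\otimes C .$$
* **(H3)** A map $\tau:A\to A$ with
$$\lambda(\tau\otimes1)=(1\otimes\tau)\lambda,\qquad \eta(\tau\otimes1)=\eta(1\otimes\tau),\qquad \tau m=m\lambda(\tau\otimes\tau).$$
* **(H4)** The map $\phi=\tau^2$ equals both curls:
$$\phi=(1\otimes\eta)\lambda_1(1\otimes c)=(\eta\otimes1)\lambda_2(c\otimes1).$$

These are the axioms of [T] without indices. (H1) is the special Frobenius algebra (A1)–(A4); (H2) is (A5), (A6), (A8), (A9); (H3) is (A10)–(A12); and (H4) is (A7), (A13). We do not assume that $\eta$ is symmetric or that $\lambda$ is a signed flip.

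The **ribbon state sum** of [T] starts from a triangulated surface immersed in $\mathbb R^3$. A ribbon neighbourhood of the dual graph is projected to the page. The diagram is made of nodes with three legs pointing down, caps, cups, crossings, and right- or left-handed half twists. Reading upwards, one evaluates these as $C,\eta,c,\lambda,\tau^{\pm1}$, and multiplies by $R$ for each interior vertex of the triangulation. We also give each boundary vertex a fixed square root $R^{1/2}$ as weight. This normalization makes gluing exact and does not affect closed surfaces.

**Theorem 1** (Turzillo). *Every half twist algebra defines a pin TQFT $Z$, in which permutations of boundary components act through $\lambda$. The bounding (NS, $\nu=0$) and nonbounding (R, $\nu=1$) circles have state spaces*
$$A_\nu=\{x\in A:\ m(b\otimes x)=m\lambda(\phi^\nu b\otimes x)\text{ for all }b\in A\}.$$
*Every ribbon diagram of an immersed bordism computes $Z$ for the induced pin structure. In particular, the ribbon state sum of a closed surface depends only on its pin diffeomorphism class.*

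A separable real superalgebra $E$ and a number $\alpha\in\mathbb C^\times$ give a half twist algebra (§6), and hence a theory $Z_{E,\alpha}$ with values in super vector spaces. Such a theory is *invertible* if its state spaces are lines and its values on closed surfaces are nonzero. As in [T], it is *unitary* if its state spaces have inner products for which reflecting an immersed bordism in the time direction gives the adjoint map.

**Theorem 2** (Turzillo).

1. *The Clifford algebra $C\ell_{p,q}$ gives an invertible theory with partition function $\alpha^{\chi}\,\mathrm{ABK}^{p-q}$.*
2. *For $\alpha>0$, every $Z_{E,\alpha}$ is unitary. Every unitary invertible theory is isomorphic to a Clifford theory with $\alpha>0$.*
3. *Direct sums of algebras with the same $R$ give direct sums of theories, and $Z_{E\hat\otimes E',\alpha\alpha'}\cong Z_{E,\alpha}\otimes Z_{E',\alpha'}$. For simple $E$, the theory $Z_{E,\alpha}$ depends only on $\alpha$ and the Morita class of $E$.*

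Our proof also shows that every invertible theory, unitary or not, is a Clifford theory for some complex $\alpha$.

### Previous work

The proof in [T] extends the spin construction of Barrett and Tavares [BT]. It relies on:

* the correspondence between pin structures and regular homotopy classes of immersions;
* the completeness of a list of moves for ribbon graphs with half twists;
* Pachner's theorem;
* the algebraic lemmas and cylinder projectors of [BT];
* for Theorem 2, the classification of unitary invertible theories (see [FH, Y]).

I know of no other proof for general half twist algebras, but there are several related constructions. Novak and Runkel [NR] treat spin surfaces with a combinatorial model and Pachner moves. Runkel and Szegedy [RS] use polygons for $r$-spin surfaces and prove invariance by reduction to triangulations. Stern [S] classifies open theories, including pin theories, using crossed simplicial groups [DK]. Müller and Stehouwer [MS] classify extended fermionic theories by bicategorical methods. The ABK theory has also been constructed by homotopy theory [DG] and by Grassmann integrals [K]. For non-unitary invertible theories, see [HSV].

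### What is new

The contribution is the proof, which uses none of the five inputs above. We identify each ribbon diagram with an intrinsic formula, so two diagrams never have to be connected by moves. The labels in that formula are read off from the given pin bundle, so no combinatorial classification of pin structures is needed either. Sections 2–5 prove Theorem 1 using only elementary surface topology, chiefly general position and the theorem of turning tangents.

Several ingredients are borrowed. Traces on polygons and transition labels on edges appear in [FHK, NR, RS], and the corresponding symmetries of traces in [DK, S]. The identity $\phi^2=1$ is from [BT]. Taking images of cylinders is standard, and overlaying two decompositions is classical. The unitarity argument follows [T]. Each is proved here in the form needed.

## 2. Algebra

By (H2), the $\lambda_j$ define an action of the symmetric group on each $A^{\otimes n}$. Put $\ell_n=\lambda_n\cdots\lambda_1$. Call $f:A^{\otimes n}\to A^{\otimes k}$ *transparent* if
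$$\ell_k(1\otimes f)=(f\otimes1)\ell_n .$$
Transparent maps are closed under composition and tensor product, and they include $\lambda,\eta,C,\tau$.

They also include $c$. Indeed, tensor the identity $(\eta\otimes1)\lambda_2=(1\otimes\eta)\lambda_1$ with $1$ on each side and precompose with $c\otimes1\otimes c$. The result is $\lambda_1(1\otimes c)=\lambda_2(c\otimes1)$. It follows that $m=(C\otimes 1)(1\otimes1\otimes c)$, the unit $R\,m(c)$, and $\varepsilon$ are transparent.

Transparency says exactly that permutations are natural. So the spaces $A^{\otimes n}$ and the transparent maps form a symmetric monoidal category $\mathcal C$ containing all our structure maps.

**Notation for §§2–5.** A formula in which each variable occurs once denotes a morphism of $\mathcal C$, *with every reordering of variables performed by $\lambda$*. As in any symmetric monoidal category, such formulas can be substituted into one another like ordinary multilinear formulas. We write $c=c'\otimes c''$, and $d'\otimes d''$ for a second copy of $c$.

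**Lemma 3.** *Put $c_h=(1\otimes\tau^h)c$. Then*
$$\varepsilon(xc')c''=x=c'\varepsilon(c''x),\qquad R\,c'c''=1_A,\qquad xc'\otimes c''=c'\otimes c''x, \tag{1}$$
$$\varepsilon(xy)=\varepsilon(y\,\phi(x))=\varepsilon(\phi(y)\,x),\qquad \tau^4=1,\tag{2}$$
$$\varepsilon(\tau(x_n)\cdots\tau(x_1))=\varepsilon(x_1\cdots x_n),\tag{3}$$
$$c_h=(\tau^h\otimes1)c,\qquad \lambda c_h=c_{h+2}.\tag{4}$$

*Proof.* The first two statements of (1) are (H1). Both sides of the third equal $d'\otimes\varepsilon(d''xc')c''$.

Axiom (H4) reads $\phi(x)=c'\varepsilon(xc'')=\varepsilon(c'x)c''$. Substituting these expressions and using (1) gives the two trace identities in (2). Together they give $\varepsilon(xy)=\varepsilon(\phi^2(x)y)$, so $\phi^2=1$.

Thus $\tau$ is invertible. Since $\tau(xy)=\tau(y)\tau(x)$, it fixes $1_A$. Then $\eta(1_A,\tau x)=\eta(\tau 1_A,x)$ gives $\varepsilon\tau=\varepsilon$, and (3) follows.

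The first part of (4) is the self-adjointness of $\tau$ in (H3). The second follows from
$$c_2=c'\otimes d'\,\varepsilon(c''d'')=d''\otimes d'=\lambda c.\qquad\square$$

## 3. An intrinsic state sum

### Pin frames

The group $\mathrm{Pin}^-(2)$ is generated by the unit quaternions $r_\theta=e^{\mathbf k\theta/2}$ and $s=\mathbf i$. They satisfy
$$s\,r_\theta=r_{-\theta}\,s,\qquad s^2=r_{2\pi}=-1. \tag{5}$$
A pin structure is a principal $\mathrm{Pin}^-(2)$-bundle that doubly covers the orthonormal frame bundle. We call its points *pin frames*. On the underlying frame $(v_1,v_2)$, right multiplication by $r_\theta$ rotates $v_1$ towards $v_2$ through the angle $\theta$, and $s$ changes the sign of $v_2$.

The metric is auxiliary. The labels defined below are discrete, so they stay constant along a path of metrics.

An object of the bordism category is a closed 1-manifold $S$ with a pin structure on $\mathbb R\oplus TS$, where $\mathbb R$ is the time direction. A *marking* of $S$ consists of a division into edges, an ordering of these edges, and a field $f$ of pin frames along each edge whose first vector points backwards in time. No condition is imposed at the vertices. Equipping objects with markings gives an equivalent category, so we assume all objects are marked.

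### Polygons and labels

A *decomposition* of a bordism $M$ is a finite embedded graph $K\supset\partial M$ that cuts $M$ into polygons and has the prescribed boundary vertices. Its edges are smooth and have distinct tangent directions at each vertex. Loops, monogons and univalent vertices are allowed.

A *framing* of a polygon numbers its sides $1,\dots,n$ consecutively, in either direction, and gives side $j$ a field of pin frames $p_j$ over (outward normal, direction of travel). For $j<n$ we require
$$p_{j+1}=p_j\,r_{\pi-\beta}\tag{6}$$
at the corner between sides $j$ and $j+1$, where $\beta\in(0,2\pi]$ is the interior angle. A framing is therefore determined by the first side and one of the four possible fields on it.

The tangent to the boundary of a disc makes one full turn. So applying (6) at the last corner returns $p_1r_{2\pi}=p_1s^2$. Consequently any two framings are related by a sequence of the operations
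$$(p_1,\dots,p_n)\mapsto(p_2,\dots,p_n,p_1s^2),\qquad (p_1,\dots,p_n)\mapsto(p_ns,\dots,p_1s).\tag{7}$$

Frame every polygon, and order the two sides of every interior edge. Each edge then has a unique label $h\in\mathbb Z/4$ and an associated tensor:

| Edge | Label defined by | Tensor |
|---|---|---|
| interior, with sides $a,b$ | $p_a=p_b\,r_\pi s^h$ | $c_h$, with its factors sent to $a$ and $b$ |
| outgoing, with side $a$ | $p_a=f\,r_\pi s^h$ | $c_h$, with its factors sent to $a$ and the output |
| incoming, with side $a$ | $p_a=f\,s^h$ | $\tau^h$, from the input to $a$ |

A polygon $F$ receiving $x_1,\dots,x_n$ on its sides contributes $\varepsilon_F=\varepsilon(x_1\cdots x_n)$. Define
$$z(M,K)=R^{v}\,\Big(\bigotimes_F\varepsilon_F\otimes 1_{\rm out}\Big)\circ\lambda_K\circ\Big(\bigotimes_{e\text{ incoming}}\tau^{h(e)}\otimes\bigotimes_{\text{other }e}c_{h(e)}\Big).\tag{8}$$
Here $v$ is the number of interior vertices plus half the number of boundary vertices, and $\lambda_K$ is the permutation that sends each factor to its destination. Since $\mathcal C$ is symmetric monoidal, the order in which the polygons and the tensors $c_h$ are listed is irrelevant.

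**Lemma 4.** *The map $z(M,K)$ does not depend on the orderings of sides or on the framings.*

*Proof.* By (5), exchanging $a$ and $b$ replaces $h$ by $h+2$. This agrees with $\lambda c_h=c_{h+2}$.

Again by (5), multiplying the frame on any one side by $s$ raises the label of its edge by $1$. By (4), this applies $\tau$ to the variable received by that side. So the operations (7) replace $\varepsilon(x_1\cdots x_n)$ by
$$\varepsilon(x_2\cdots x_n\,\tau^2(x_1))\qquad\text{or}\qquad\varepsilon(\tau(x_n)\cdots\tau(x_1)).$$
Both equal $\varepsilon(x_1\cdots x_n)$, by (2) and (3). $\square$

## 4. Invariance and gluing

**Lemma 5** (adding an edge). *The map $z(M,K)$ is unchanged by drawing a new edge inside a polygon, starting at a corner and ending either at a new interior vertex or at a corner.*

*Proof.* Frame the polygon starting from the corner where the new edge begins.

*The edge ends at a new vertex.* The polygon gains two consecutive sides $a,b$ at the end of its list, and the old sides keep their frames. The angle between $a$ and $b$ is $2\pi$, so $p_b=p_ar_{-\pi}$ and $h=0$. The new vertex has weight $R$, and by (1),
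$$R\,\varepsilon(x_1\cdots x_n\,c'c'')=\varepsilon(x_1\cdots x_n).$$

*The edge ends at a corner.* The polygon $(x_1,\dots,x_k,y_1,\dots,y_l)$ splits into $(x_1,\dots,x_k,a)$ and $(b,y_1,\dots,y_l)$, where we may assume $k\ge1$ and $l\geq 0$. Frame the first piece by keeping the frames on the $x_j$. Frame the second by $p_b=p_ar_{-\pi}$, so that $h=0$.

If $l>0$, the new edge divides the angle between $x_k$ and $y_1$ as $\beta_1+\beta_2$. Since
$$r_{\pi-\beta_1}\,r_{-\pi}\,r_{\pi-\beta_2}=r_{\pi-(\beta_1+\beta_2)},$$
the $y_j$ also keep their frames. So all old labels are unchanged, and by (1),
$$\varepsilon(x_1\cdots x_kc')\,\varepsilon(c''y_1\cdots y_l)=\varepsilon(x_1\cdots x_ky_1\cdots y_l).\qquad\square$$

**Proposition 6.** *The map $z(M)=z(M,K)$ does not depend on $K$.*

*Proof.* Lemma 5 lets us subdivide an interior edge $e$. Draw a parallel copy of $e$, erase $e$, redraw $e$ in two halves, and erase the copy. Each erased edge separates two distinct polygons, so every step is an instance of the lemma or its reverse.

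Given decompositions $K$ and $K'$, choose a third one, $L$, in general position with respect to both and meeting both in every component of $M$. Subdivide $K$ at its crossings with $L$. The graph $K\cup L$ is connected in each component of $M$. Its remaining edges can therefore be drawn one at a time, each starting on the part already drawn. Lemma 5 gives $z(M,K)=z(M,K\cup L)$. By symmetry this equals $z(M,L)$, and the same argument applies to $K'$. $\square$

### The TQFT

By construction, $z$ is invariant under pin diffeomorphisms relative to the boundary and takes disjoint unions to tensor products.

When an outgoing edge with label $h$ is glued to an incoming edge with label $h'$, the frame $f$ is replaced by $p_b=fs^{h'}$. The resulting interior edge therefore has label $h+h'$. We have $(1\otimes\tau^{h'})c_h=c_{h+h'}$, and each glued vertex has weight $R^{1/2}R^{1/2}$. Hence
$$z(M'\circ M)=z(M')\,z(M).$$

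In particular, $z([0,1]\times S)$ is an idempotent. Let $Z(S)$ be its image, and let $Z(M)$ be the restriction of $z(M)$. A permutation bordism is a cylinder with reordered outputs, so by (8) it acts through $\lambda$. Thus $Z$ is a symmetric monoidal functor to the category of images of idempotents of $\mathcal C$. When $\lambda$ is the Koszul flip, $Z$ takes values in super vector spaces.

### The state spaces

Mark a circle with a single edge. The values of $f$ at its two ends satisfy $f_1=f_0s^{2+2\nu}$, where $\nu=0$ for NS and $\nu=1$ for R.

Cut the cylinder into one square. Frame its bottom, right, top and left sides by $f$, $f_1r_{\pi/2}$, $fr_\pi$ and $f_0r_{3\pi/2}$. The two boundary labels are $0$ and the interior label is $2\nu$. By (1), (2) and (4), the cylinder acts as
$$\Pi(x)=R\,\varepsilon\big(x\,c'd'\phi^\nu(c'')\big)\,d''=R\,\phi^{\nu+1}(c'')\,x\,c'=R\,c'x\,\phi^\nu(c'').$$
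The last identity in (1) gives $b\,\Pi(x)=\Pi(x)\,\phi^\nu(b)$. In our notation this says that $\operatorname{im}\Pi\subset A_\nu$. Conversely, for a vector $x\in A_\nu$,
$$\Pi(x)=R\,c'\cdot m\lambda(\phi^\nu c''\otimes x)=R\,c'c''x=x.$$
So the state space is $A_\nu$.

## 5. Every ribbon diagram computes the intrinsic sum

An immersion in $\mathbb R^3$ sends a frame $(v_1,v_2)$ to $(v_1,v_2,v_1\times v_2)\in SO(3)$. A pin frame of the induced structure is a lift of this rotation to a unit quaternion. Choose the axes of $\mathbb R^3$ to point down the page, to the right, and out of the page.

Take any ribbon diagram and regard its caps as two-legged nodes. Dually, this inserts bigons along edges of the triangulation. It gives a decomposition $K$ with the same vertices. Every edge of the diagram now either descends from a node to an input or contains exactly one cup.

By naturality in $\mathcal C$, we may apply all cups and half twists first and all nodes last. By (4), the ribbon state sum is then the expression (8), with $h(e)$ replaced by the signed number $w(e)$ of half twists on the dual edge. It remains to find frames for which $h=w$.

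Away from the half twists, the projection is an immersion on the ribbon. There we may tilt the tangent planes continuously until they are parallel to the page. Shrink each polygon along the graph to a small rectangle around its node, keeping its boundary transverse to the legs, so that all legs leave through the bottom side.

Number these legs from left to right and give each the pin frame $1$. This obeys (6), because the bottom side is straight. Carry the frames along the legs with their first vectors tangent. By continuity, this gives a framing of the original polygon. Mark the boundary edges by the frame $1$ as well.

As a frame is carried along an edge, it changes in two ways.

* A right- or left-handed half twist rotates it by $\pm\pi$ about its own first vector. This multiplies it on the right by $s^{\pm1}$.
* A cup, traversed from left to right, rotates it by $\pi$ about the third axis of $\mathbb R^3$. This multiplies it on the left by $r_\pi$.

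So the frame $1$ arrives at the other end as $r_\pi s^{w}$ if the edge has a cup, and as $s^w$ if it descends to an input. The frame chosen at that end is $1$. The table in §3 now gives $h=w$, and the diagram evaluates to $z(M)$.

Finally, [T] attaches cylinders with a single edge at each free end. This produces the same bordism with one-edge markings, so the resulting map on the spaces $A_\nu$ is $Z(M)$. Theorem 1 is proved. $\blacksquare$

## 6. Real superalgebras

From here on, formulas are ordinary ones, with all signs written out.

### The half twist algebra

Let $E$ be a separable real superalgebra, and let $\operatorname{tr}(x)$ be the trace of left multiplication by $x$. The form $\operatorname{tr}(xy)$ is even, symmetric and nondegenerate, and $\operatorname{tr}$ is invariant under anti-automorphisms.

Choose a *positive involution*: an even anti-automorphism $t$ with $t^2=1$ such that $\operatorname{tr}(t(x)y)$ is positive definite.

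One exists by the structure theorem [W, D]. It says that $E$ is a direct sum of algebras $\operatorname{End}(\mathbb R^{a|b})\hat\otimes D$, where $D$ is $\mathbb H$ or a real or complex Clifford algebra. Use transposition on matrices, conjugation on $\mathbb C$ and $\mathbb H$, and $\gamma\mapsto\gamma^{-1}$ on Clifford generators. On tensor products put
$$t(x\otimes y)=(-1)^{|x||y|}\,tx\otimes ty.$$

The choice does not matter. If $t'$ is another positive involution, the automorphism $tt'$ is positive and self-adjoint for the inner product of $t$. Its positive square root $\sigma$ is an even automorphism with $t\sigma t=\sigma^{-1}$. Hence $t'=t\sigma^2=\sigma^{-1}t\sigma$.

On $A=E\otimes_{\mathbb R}\mathbb C$ put
$$R=\frac{\alpha}{\sqrt{\dim E}},\qquad\varepsilon=R\operatorname{tr},\qquad\lambda(x\otimes y)=(-1)^{|x||y|}y\otimes x,\qquad\tau(x)=i^{|x|}t(x).$$
Axiom (H1) holds because $\varepsilon(xc'c'')=\varepsilon(c''xc')=\operatorname{tr}(x)$. Axiom (H2) holds because the structure maps are even. Axiom (H3) follows from $\varepsilon t=\varepsilon$ and $i^{|xy|}=(-1)^{|x||y|}i^{|x|}i^{|y|}$, where degrees lie in $\{0,1\}$. Finally, $\tau^2$ and both curls equal the parity operator, which gives (H4). This defines $Z_{E,\alpha}$.

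### Sums and stacking

For a direct sum, all tensors in (8) are block diagonal. On a connected surface, each nonzero term therefore uses only one summand. This is the direct sum law.

For $E\hat\otimes E'$, each of $m,\varepsilon,c,\tau$ is the product of the corresponding tensors of $E$ and $E'$, up to a Koszul permutation. Also $R$ is multiplicative. So (8) factors in super vector spaces. This is the stacking law.

### Unitarity

Let $\alpha>0$ and $R^{1/2}>0$. Extend $\varepsilon(t(x)y)$ from $E$ to a Hermitian inner product on $A$ and its tensor powers. In a homogeneous orthonormal basis $(e_j)$ of $E$ we have $c=\sum_j t(e_j)\otimes e_j$. Hence $\eta^\dagger=c$, $\lambda^\dagger=\lambda$, $\tau^\dagger=\tau^{-1}$, and
$$C^\dagger=\sum_{j,k,l}\varepsilon\big(t(e_l)t(e_k)t(e_j)\big)\,e_j\otimes e_k\otimes e_l .$$
The last expression is a node with its legs bent upwards by three nested cups. So each building block is adjoint to its mirror image, and by §5 the same holds for bordisms.

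Nothing in the verification of the axioms or of unitarity changes if $\tau$ is multiplied by a further sign grading that commutes with $t$ and with parity, as [T] permits.

## 7. Invertible theories

Put $\zeta=e^{i\pi/4}$. A closed pin surface has a quadratic enhancement $q:H_1(M;\mathbb Z/2)\to\mathbb Z/4$, and
$$\mathrm{ABK}(M)=|H_1(M;\mathbb Z/2)|^{-1/2}\sum_x i^{q(x)}.$$
We use the following standard facts about pin surfaces.

* **(F1)** [KT, P] The one-dimensional pin bordism group is $\mathbb Z/2$, generated by the R circle. The invariant ABK is multiplicative under connected sum. The sphere has one pin structure, and $\mathbb{RP}^2$ has two, $P_\pm$. They are obtained by capping the standard Möbius band with one right- or left-handed half twist. Its core has $q=\pm1$, so $\mathrm{ABK}(P_\pm)=\zeta^{\pm1}$.
* **(F2)** [P; KS, Theorem 1] Two pin structures on a closed connected surface are pin diffeomorphic if they have the same ABK invariant.

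Fact (F2) is needed only to show that the Clifford theories exhaust the invertible ones.

**Lemma 7.** *Let $Z$ be a pin TQFT in super vector spaces whose state spaces are lines, with $Z(S^2)=\alpha^2\neq0$.*

* *(a) If $Z(P_\pm)=\alpha\zeta^{\pm k}$, then $Z=\alpha^\chi\mathrm{ABK}^k$ on all closed surfaces.*
* *(b) If $Z$ is invertible, the hypothesis of (a) holds for some $k$.*
* *(c) If $Z=1$ on all closed surfaces, then $Z$ is isomorphic to the trivial theory.*

*Proof.* Since the NS state space is a line, cutting out discs gives $Z(M\#N)Z(S^2)=Z(M)Z(N)$. So $W=\alpha^{-\chi}Z$ is multiplicative under connected sum.

(a) For connected $M$, the surface $M\#P_+$ is a connected sum of projective planes. The separating circles bound, so they are NS. Thus $M\#P_+$ is a pin connected sum of copies of $P_\pm$. The functions $W$ and $\mathrm{ABK}^k$ agree on it and on $P_+$, hence on $M$.

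(b) The disc gives a nonzero even vector, so the NS line is even. The torus $T$ that computes its superdimension therefore has $W(T)=1$. Also $\mathrm{ABK}(T)=1$, because $q$ vanishes on a nonzero class. By (F2),
$$T\#P_+\cong P_+\#P_+\#P_-,\qquad \#^4P_+\cong\#^4P_- .$$
The first relation gives $W(P_+)W(P_-)=1$. The second then gives $W(P_+)^8=1$.

(c) The supertrace of any bordism $S\to S$ is the value of a closed surface, so it is $1$. Thus all the lines are even, and all such bordisms act as the identity. Any two bordisms $S\to S'$ then act equally, as one sees by composing with a bordism $S'\to S$.

For bounding $S$, let $u_S\in Z(S)$ be the vector given by any null-bordism. For the R circle $S_R$, choose $u$ with $u\otimes u=u_{S_R\sqcup S_R}$. For nonbounding $S$, let $u_S$ be the image of $u$ under any bordism $S_R\to S$. These basis vectors are preserved by bordisms and by disjoint unions, so they trivialize $Z$. $\square$

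### Proof of Theorem 2

Sums, stacking and unitarity were proved in §6.

The sphere is a folded bigon with two vertices and label $0$. The surface $P_\pm$ is a bigon with one vertex, and its label is $\pm1$ by §5. So (8) gives
$$Z_{E,\alpha}(S^2)=R^2\dim E=\alpha^2,\qquad Z_{E,\alpha}(P_\pm)=R\,\varepsilon(c'\,\tau^{\pm1}c'')=R\operatorname{Tr}(\tau^{\pm1}),\tag{9}$$
where $\operatorname{Tr}$ is the ordinary trace of an operator on $A$.

*Clifford algebras.* For $C\ell_{1,0}$ and $C\ell_{0,1}$, with odd generator $\gamma$, the state spaces are $A_0=\mathbb C1_A$ and $A_1=\mathbb C\gamma$. The half twists are $\operatorname{diag}(1,i)$ and $\operatorname{diag}(1,-i)$ respectively, and $R=\alpha/\sqrt2$. By (9) and Lemma 7(a), the partition functions are $\alpha^\chi\mathrm{ABK}$ and $\alpha^\chi\mathrm{ABK}^{-1}$. Stacking gives part 1.

*All invertible theories.* Let $Z$ be invertible. By Lemma 7(a) and (b), its partition function is $\alpha^\chi\mathrm{ABK}^k$ for some $0\le k<8$. Put
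$$Z'=Z_{C\ell_{k,0},\,\alpha},\qquad Z''=Z_{C\ell_{0,k},\,1/\alpha}.$$
By Lemma 7(c), both $Z\otimes Z''$ and $Z''\otimes Z'$ are trivial. Hence $Z\cong Z\otimes Z''\otimes Z'\cong Z'$. If $Z$ is unitary, then $Z(S^2)$ is the squared norm of the disc vector, so we may choose $\alpha>0$. This completes part 2.

*Morita invariance.* For $E=\operatorname{End}(\mathbb R^{a|b})$, the space $A_0$ is spanned by the identity and $A_1$ by the grading operator. The map $\tau$ fixes the diagonal matrix units and exchanges the others in pairs, up to phases. So $\operatorname{Tr}\tau^{\pm1}=a+b=\sqrt{\dim E}$. By (9) and Lemma 7(a) and (c), the theory $Z_{E,1}$ is trivial.

Morita equivalent simple superalgebras become isomorphic after tensoring with such matrix algebras. The stacking law therefore completes part 3. $\blacksquare$
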